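# Generalized Quantum Field Theory to All Orders for an Arbitrary Characteristic Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized Heisenberg algebra is specified by a characteristic function. The quantum field theories built on it, which aim to describe composite particles, have been computed to second order in the coupling for linear and quadratic functions. We treat all orders, for any function with an increasing spectrum. With a momentum cutoff, the infinite-volume limit exists at every order. It is given by the ordinary skeleton diagrams, with Dyson's equation replaced by a problem for two deformed oscillators. The $n$-th level enters the propagator exactly at order $2n-2$, and the propagator determines the whole spectrum. In $1+1$ dimensions the cutoff can be removed at every order, and the theory is then Lorentz invariant if and only if the levels are equally spaced.

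## I. Introduction

Ordinary quantum field theory assigns a harmonic oscillator to each momentum. Using instead a generalized Heisenberg algebra (GHA) [1] gives a generalized quantum field theory (GQFT), proposed as a phenomenological description of composite particles. For a linear characteristic function, Bezerra, Curado and Rego-Monteiro computed the scattering to first [2] and second order [3]. Ribeiro-Silva and Oliveira-Neto [4] extended this to a quadratic function, in order to have more parameters with which to fit a spectrum, and indicated the corresponding formula for polynomials. To our knowledge, second order is as far as the theory has been taken.

The amplitude of Ref. [4] is the ordinary one with a rescaled coupling. It therefore does not show how the higher levels act, or whether they have any effect at infinite volume. The obstacle at higher orders is the failure of Wick's theorem. Expansions in pair contractions have been proposed for other deformed statistics [5,6], but numerical pair contractions are not enough here.

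In the present work we sum the corrections to Wick's theorem at all orders. They require several momenta to coincide, which usually costs a power of the volume. On the two sides of a self-energy insertion, however, the momenta coincide anyway. We prove that exactly these corrections survive, obtain closed equations for them, and deduce how the spectrum enters.

Several tools are borrowed. The cumulant expansion about a non-Gaussian limit is familiar from the Hubbard model [7], and the skeleton expansion is that of Ref. [8]. The free Hamiltonian is a bosonic relative of the Hatsugai–Kohmoto model [9]. Our final equations resemble those of dynamical mean-field theory [10], with a pair of momenta in place of a lattice site, but they are exact in every finite dimension. All our statements concern the coefficients of the perturbation series, and we make no claim about its convergence.

The GHA with characteristic function $f$ is

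$$J_0A^\dagger=A^\dagger f(J_0),\qquad AJ_0=f(J_0)A,\qquad [A,A^\dagger]=f(J_0)-J_0 . \tag{1}$$

Let $\alpha_0$ be the lowest eigenvalue of $J_0$, and put $\alpha_n=f(\alpha_{n-1})$ and $b_n=\alpha_n-\alpha_0$. The Fock representation is [1]

$$J_0|n\rangle=\alpha_n|n\rangle,\qquad A^\dagger|n-1\rangle=\sqrt{b_n}\,|n\rangle,\qquad A|n\rangle=\sqrt{b_n}\,|n-1\rangle . \tag{2}$$

We assume only that $\alpha_0<\alpha_1<\alpha_2<\cdots$. This includes the composite-particle spectra of Ref. [4], whose levels accumulate at a fixed point of $f$.

## II. A Generalized QFT

Take a periodic box of volume $\Omega=L^d$, with mutually commuting copies of (2) at the momenta $k\in(2\pi/L)\mathbb Z^d$. Let $\omega=\omega_k=\sqrt{k^2+m^2}$ with $m>0$, and let $n_k$ be the occupation number. The Hamiltonian of Refs. [2,4], with the vacuum energy subtracted, is

$$H=\sum_k\omega_k\,e_{n_k}+\lambda\int d^dx:\!\phi^4\!:\,,\qquad e_n=\tfrac12\,[\,b_{n+1}+(1+u)b_n-b_1\,], \tag{3}$$

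$$\phi(x)=\sum_k\frac{\chi(k)}{\sqrt{2\Omega\omega_k}}\,(A_k+A^\dagger_{-k})\,e^{ikx}. \tag{4}$$

The colons move every $A^\dagger$ to the left of every $A$. We take $u\ge-1$, so that $0=e_0<e_1<e_2<\cdots$. The cutoff $\chi$ is even, continuous and compactly supported, with $0\le\chi\le1$ and $\chi(0)=1$.

We divide $H$ by $e_1$ and $\phi$ by $\sqrt{b_1}$. The theory then depends only on

$$\beta_n=\frac{b_n}{b_1},\qquad \varepsilon_n=\frac{e_n}{e_1}=\frac{\beta_{n+1}+(1+u)\beta_n-1}{\beta_2+u},\qquad g=\frac{\lambda b_1^2}{e_1}. \tag{5}$$

We call $(\beta_n,\varepsilon_n)$ the data of level $n$. Always $\beta_1=\varepsilon_1=1$. The *ordinary* theory has $\beta_n=\varepsilon_n=n$ for all $n$, which is equivalent to equally spaced $\alpha_n$. The rescaled field is $\Omega^{-1/2}\sum_k\phi_ke^{ikx}$, with

$$\phi_k=\frac{\chi(k)\,(A_k+A^\dagger_{-k})}{\sqrt{2\omega b_1}} .$$

We work in Euclidean time. For a product of free fields $\phi_k(\tau)$, let $\mathbb E$ denote its vacuum expectation value after time ordering, with factors at equal times put in normal order. Under $\mathbb E$ the fields commute, so cumulants $\mathbb E^c$ are defined as in probability theory. The free propagator is

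$$G_0(k,\tau)=\mathbb E[\phi_k(\tau)\phi_{-k}(0)]=\frac{\chi(k)^2}{2\omega}\,e^{-\omega|\tau|}\quad(\tau\neq0),\qquad G_0(k,0)=0 . \tag{6}$$

The functional $\mathbb E$ factorizes over the pairs $\{k,-k\}$. For $k\ne0$, the field $\phi_k$ lowers $n_k-n_{-k}$ by one. A nonzero cumulant therefore contains $j$ fields $\phi_k$ and $j$ fields $\phi_{-k}$ for a single $k$, or $2j$ fields $\phi_0$. We denote it by $\kappa_{2j}$. It involves only the levels up to $j$.

We need one estimate. Let $\delta$ be the largest gap between consecutive times in $\kappa_{2j}$. Since $\varepsilon_n\ge1$ for $n\ge 1$, free evolution across this gap equals the vacuum projector up to an operator of norm at most $e^{-\omega\delta}$. If the evolution is replaced by the projector, every moment factorizes across the gap and the cumulant vanishes. Only finitely many levels occur, so

$$|\kappa_{2j}|\le C_j\,(\chi^2/\omega)^j\,e^{-\omega\delta}.$$

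Any two of the times differ by at most $(2j-1)\delta$. Hence, for every way of grouping the fields into pairs $(a,a')$,

$$|\kappa_{2j}|\le C_j\prod_{(a,a')}\frac{\chi^2}{\omega}\,e^{-\gamma_j\omega|\tau_a-\tau_{a'}|},\qquad \gamma_j=\frac1{j(2j-1)} . \tag{7}$$

Interacting expectation values are defined by the Gell-Mann–Low series

$$\langle O\rangle=\sum_{v\ge0}\frac{(-g)^v}{v!}\int d\tau_1\cdots d\tau_v\;\mathbb E^c[\,O;V(\tau_1);\dots;V(\tau_v)\,], \tag{8}$$

where $V(\tau)=\int d^dx\,\phi(x,\tau)^4$. We study the limits, as $L\to\infty$, of

$$G(k,\tau)=\langle\phi_k(\tau)\phi_{-k}(0)\rangle,\qquad S_r=\langle\phi(X_1)\cdots\phi(X_r)\rangle .$$

Here $k$ tends to a nonzero limit, $r$ is even, and the $X_i$ are space-time points with distinct times.

## III. Perturbative Computation

### Diagrams

Represent each $V$ by a vertex with four labelled legs, and $O$ by a *root* vertex with $r$ legs ($r=2$ for $G$). We use the Leonov–Shiryaev formula [11]: a cumulant of products is a sum over those partitions of the factors that connect all the products, each partition contributing the product of the cumulants of its blocks.

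A *diagram* $D$ is such a connected partition of the legs, together with a splitting of each block $B$ into two equal halves. One half carries a momentum $k_B$ and the other carries $-k_B$. Terms with $k_B=0$ are assigned to one arbitrarily chosen splitting. Momentum is conserved at each interaction vertex, and hence also at the root. Each order has finitely many diagrams.

A *pairing* of $D$ joins, within each block, the legs of one half to those of the other. It produces an ordinary Feynman graph $\Gamma$. All vertices of $\Gamma$ have even degree, so every line lies on a cycle.

Every diagram has a connected pairing. To see this, choose a pairing with the fewest components. If there were more than one, the connectedness of $D$ would give a block with lines $(a_+,a_-)$ and $(a'_+,a'_-)$ in different components. Replace these lines by $(a_+,a'_-)$ and $(a'_+,a_-)$. Each removed line lay on a cycle, so neither component falls apart, and the new lines join the two. This contradicts minimality. (The same switch is used to merge closed trails into an Euler circuit.)

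From now on $\Gamma$ denotes a connected pairing. Applying (7) along a spanning tree of $\Gamma$ shows that the time integrals converge absolutely, uniformly in $L$ and in the momenta. For nonzero block momenta they are given by a continuous function of these momenta.

### Powers of the volume

Consider one spatial component of the momenta. Let $\mathcal L(D)$ be the real vector space of leg momenta allowed by $D$. Let $\mathcal F(\Gamma)$ be the space of *flows* on $\Gamma$, that is, of line momenta conserved at every vertex. Then $\mathcal L(D)$ consists of the flows that agree on all lines of each block. At order $v$ the graph has $v+1$ vertices and $2v+r/2$ lines, so

$$\dim\mathcal L(D)\le\dim\mathcal F(\Gamma)=v+\frac r2=:h . \tag{9}$$

We call $D$ *leading* if equality holds. This condition does not depend on the choice of $\Gamma$.

In $S_r$ each interaction vertex carries a factor $\Omega^{-1}$ and each external field a factor $\Omega^{-1/2}$, which gives $\Omega^{-h}$ in total. The number of allowed lattice momenta within the cutoff is $O(\Omega^{\dim\mathcal L(D)})$. Diagrams that are not leading are therefore $O(\Omega^{-1})$.

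In a leading diagram, the momenta of the $h$ lines outside a spanning tree are independent and determine all the others. The sum over them is a Riemann sum, which converges to the usual loop integral with measure $\int_p=\int d^dp/(2\pi)^d$ for each loop. Terms with some $k_B=0$ are $O(\Omega^{-1})$, because no line momentum vanishes for all flows.

For $G$ the prefactor is $\Omega^{-(h-1)}$. Fixing the nonzero root momentum either leaves no solutions or lowers the dimension by one, so the same conclusions hold.

Thus every coefficient has a limit, equal to the sum of its leading diagrams.

Two lines are *in series* if they carry the same momentum, up to sign, in every flow. For distinct lines this means that cutting both disconnects the graph. Removing a maximal set of $c$ lines in series leaves $c$ one-particle irreducible components, which these lines join in a ring. In a leading diagram, the lines of each block are in series with one another.

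### Summation of the leading diagrams

Consider first a leading diagram for $G(k,\tau)$. Call the lines that carry $\pm k$ in every flow the *chain*. The set of chain legs is determined by $\mathcal L(D)$ and so does not depend on the pairing. Removing the chain leaves the root and one-particle irreducible pieces $P_1,\dots,P_l$. Each piece has one amputated leg $\phi_k$ and one amputated leg $\phi_{-k}$.

A line of $P_i$ lies on a cycle inside $P_i$, so it is not in series with any line outside $P_i$. Every block therefore lies either in the chain or in a single piece. The flows of $\Gamma$ restrict onto all the flows of each piece, closed by an auxiliary line. Hence each piece is itself leading. Let $K(k,\sigma'-\sigma)$ be the sum of all irreducible leading pieces, with amputated legs at the times $\sigma'$ and $\sigma$.

Conversely, take any $l$ such pieces. Partition their $2l$ amputated legs and the two root legs in any connected way, with equally many $\phi_k$ and $\phi_{-k}$ in each block. A connected pairing of these legs arranges the pieces and the root in a single ring. Every flow is constant along the ring, so the resulting diagram is leading.

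Distributing the vertex labels among the unordered pieces gives a factor $1/l!$. By the Leonov–Shiryaev formula, the sum over the connected partitions is again a cumulant. We obtain

$$G(k,\tau)=\sum_{l\ge0}\frac1{l!}\,\mathbb E^c[\,\phi_k(\tau)\phi_{-k}(0);\underbrace{W_k;\dots;W_k}_{l}\,]=\frac{\mathbb E[\phi_k(\tau)\phi_{-k}(0)\,e^{W_k}]}{\mathbb E[e^{W_k}]}, \tag{10}$$

$$W_k=\int d\sigma\,d\sigma'\;\phi_k(\sigma')\,K(k,\sigma'-\sigma)\,\phi_{-k}(\sigma), \tag{11}$$

where the ratio is shorthand for the series. Only the two oscillators $\pm k$ appear.

Next let $D$ be a leading diagram for $S_r$, or a piece contributing to $K$. We use the standard skeleton decomposition [8]: $\Gamma$ is obtained in a unique way from a graph without self-energy insertions, by replacing each line with a two-point graph. We call these two-point graphs the insertions, and count the two end legs as part of each. Three observations carry the decomposition over from $\Gamma$ to $D$.

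1. *Each block lies in one insertion.* A line in an irreducible part of an insertion lies on a cycle within that part, so it is in series with no line outside it. If lines on the chains of two different insertions were in series, cutting them would expose a self-energy insertion in the skeleton, which is impossible.

2. *The decomposition does not depend on the pairing.* By the first observation, another connected pairing only rejoins legs within each insertion. Every component formed by the vertices of an insertion must meet one of its end legs, and by parity it meets both. So each insertion remains a two-point graph on the same skeleton.

3. *A diagram assembled from insertions is leading if and only if each insertion is.* Every skeleton line lies on a cycle, so the flows of $\Gamma$ restrict onto all the flows of each closed insertion.

Leading diagrams thus correspond one-to-one to skeletons with a leading two-point diagram on each line. The amplitudes factorize, and so do the weights $1/v!$ once the vertex labels are distributed. Summing over the insertions puts $G$ on every line.

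Write $K^{\rm sk}[G]$ and $S_r^{\rm sk}[G]$ for the skeleton series of the ordinary $g\phi^4$ theory, evaluated with the propagator $G$. Then

$$\begin{aligned}K(k,\tau)=K^{\rm sk}[G]={}&-12g\,\delta(\tau)\int_pG(p,0)\\&+96g^2\int_{p,p'}G(p,\tau)G(p',\tau)G(k-p-p',\tau)+\cdots,\end{aligned} \tag{12}$$

$$S_r=S_r^{\rm sk}[G]. \tag{13}$$

By our ordering convention, $G(p,0)$ is the normal-ordered equal-time value. The coefficient of $g^v$ in (12) involves $G$ only below order $v$, so (10)–(12) can be solved recursively. We have proved the following.

**Result 1.** *In any dimension and for any increasing spectrum, every perturbative coefficient of $G$ and $S_r$ converges as $L\to\infty$. The limits are the unique power-series solution of (10)–(13).*

For the ordinary theory, (10) reduces to Dyson's equation $G=G_0+G_0KG$. In the rescaled variables, this equation is the only one that the deformation changes.

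### Removal of the cutoff

A line of $\Gamma$ that begins and ends at the same interaction vertex is a cycle by itself. In a leading diagram it must therefore be a whole block, and its value is $G_0(p,0)=0$. So nonvanishing leading diagrams have no such self-loops.

Now let $d=1$. By (7), the integrand of a leading diagram is bounded, uniformly in $\chi$, by a constant times the integrand of $\Gamma$ with propagator $e^{-\gamma\omega|\tau|}/2\omega$, for some $\gamma>0$. This bound is positive. After a rescaling of time it is the integrand of an ordinary massive graph in two dimensions.

In position space the propagator of that graph has a logarithmic singularity and decays exponentially. Consequently every connected graph without self-loops converges [12]. The two-point graphs are also integrable over the external position at fixed time, so they are finite at each $k$. Dominated convergence gives the next result.

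**Result 2.** *For $d=1$, every infinite-volume coefficient has a finite limit as $\chi\to1$ pointwise, and (10)–(13) hold with $\chi=1$.*

### Dependence on the spectrum

Write $G=\sum_vg^vG_v$. Since $G_0(p,0)=0$, we have $G_1=0$ and $K=g^2K_2+O(g^3)$, where

$$K_2(k,\tau)=96\int_{p,p'}G_0(p,\tau)G_0(p',\tau)G_0(k-p-p',\tau). \tag{14}$$

This is strictly positive when $\chi(k)>0$ and $\tau\ne0$.

Level $n\ge2$ can enter a diagram for $G$ only through a block with at least $n$ lines. These lines are in series, so removing their series class leaves at least $n-1$ components other than that of the root. Each of these has at least two vertices, since a single vertex would carry a self-loop. Hence $v\ge2n-2$.

If $v=2n-2$, the root is alone in its component and the other $n-1$ components are copies of $K_2$. The block is then the whole chain. In its cumulant $\kappa_{2n}$, level $n$ is reached only in the full moment, by $n$ creations in one mode followed by $n$ annihilations. For $\tau>0$ this mode must be $k$.

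Denote the creation times by $\sigma_i$ and the annihilation times by $\sigma_i'$, for $0\le i\le n-1$, with $\sigma_0=0$ and $\sigma_0'=\tau$. Let $\nu(y)$ be the number of intervals $(\sigma_i,\sigma_i')$ that contain $y$. The contribution of these terms is

$$\begin{aligned}T_n(k,\tau)={}&\frac{\beta_1\cdots\beta_n}{(n-1)!}\Big(\frac{\chi^2}{2\omega}\Big)^{n}\int_{\max\sigma_i<\min\sigma_i'}\exp\Big[-\omega\!\int\!\varepsilon_{\nu(y)}\,dy\Big]\\&\times\prod_{i=1}^{n-1}K_2(k,\sigma_i'-\sigma_i)\,d\sigma_i\,d\sigma_i' .\end{aligned} \tag{15}$$

The integrand is positive, and $\nu=n$ on an interval of positive length. So $T_n$ is strictly decreasing in $\varepsilon_n$.

This lets us recover the spectrum. In the original units the free propagator is $b_1\chi^2e^{-e_1\omega|\tau|}/2\omega$, which gives $b_1$ and $b_2=2e_1-ub_1$. If $b_1,\dots,b_n$ are known, then so are $\beta_n$ and all lower levels. The value of $G_{2n-2}$ then fixes $\varepsilon_n$, and (5) gives $b_{n+1}$.

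**Result 3.** *For $n\ge2$, the coefficients $G_v$ with $v<2n-2$ depend only on levels below $n$, and*

$$G_{2n-2}=T_n+(\text{terms depending only on levels below }n). \tag{16}$$

*Given $u$, the free propagator and the numbers $G_2,G_4,G_6,\dots$ at a single point $(k,\tau)$, with $\chi(k)>0$ and $\tau>0$, determine every $\alpha_n-\alpha_0$.*

We can now compare with the earlier scattering computations. By (13), the amputated four-point function is

$$-24g+288g^2\sum_{\rm channels}(G*G)+\cdots, \tag{17}$$

where $G*G$ is the one-loop bubble and the sum runs over the three channels. Since $G=G_0+O(g^2)$, it coincides with the ordinary one through order $g^3$, for every $f$. Level 2 first appears at order $g^4$, through $T_2$.

For $f(x)=tx^2+qx+s$ we have $\beta_2=1+q+t(b_1+2\alpha_0)$. In the notation $N_0^2=b_1$ and $Q=1+u+q$ of Ref. [4],

$$g=\frac{2\lambda N_0^2}{t(N_0^2+2\alpha_0)+Q}. \tag{18}$$

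This is the effective coupling found there, apart from a factor 2, which is needed for $g=\lambda$ in the undeformed case. The first two terms of (17) give the second-order result of that paper. They also show that, if $\lambda$ is a free parameter, the amplitude to this order carries no information on the higher levels.

### The dispersion relation and Lorentz invariance

Energy shifts appear in $G$ as terms growing like $\tau e^{-\omega\tau}$, so we examine (15) at large $\tau$. Describe the $n-1$ internal intervals by their position $\sigma_*=\max_{i\ge1}\sigma_i$ and their shape relative to $\sigma_*$. Let $\ell=\min_{i\ge1}\sigma_i'-\sigma_*$, and let $\nu'$ count the internal intervals only. Then $\sigma_*$ ranges over $(-\ell,\tau)$.

After multiplication by $e^{\omega\tau}$, the exponential in (15) is at most 1. For a fixed shape it equals $\exp[-\omega\int(\varepsilon_{1+\nu'}-1)\,dy]$ whenever all the intervals lie in $(0,\tau)$. This holds on a range of $\sigma_*$ of length $\tau-O(1)$. Since $K_2$ decays exponentially, dominated convergence gives

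$$T_n(k,\tau)=[a_n(k)+o(1)]\,\tau e^{-\omega\tau}, \tag{19}$$

$$a_n(k)=\frac{\beta_1\cdots\beta_n}{(n-1)!}\Big(\frac{\chi^2}{2\omega}\Big)^{n}\int_{\rm shapes}e^{-\omega\int(\varepsilon_{1+\nu'}-1)\,dy}\prod_{i=1}^{n-1}K_2(k,\sigma_i'-\sigma_i). \tag{20}$$

This too is strictly decreasing in $\varepsilon_n$.

For $n=2$, comparison with $(\chi^2/2\omega)\,e^{-(\omega+\delta\omega)\tau}$ shows that the one-particle energy differs from that of the ordinary theory by

$$\delta\omega-\delta\omega^{\rm ord}=-\frac{g^2\chi^2}{2\omega}\int_0^\infty K_2(k,y)\left[\beta_2e^{-(\varepsilon_2-1)\omega y}-2e^{-\omega y}\right]dy \tag{21}$$

at order $g^2$, in any dimension. Equation (21) agrees with second-order Rayleigh–Schrödinger theory. The interaction can create four quanta, one of them in the occupied mode $k$. That quantum has weight $\beta_2$ instead of 2, and costs an energy $(\varepsilon_2-1)\omega$ instead of $\omega$.

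Now let $d=1$ and $\chi=1$. Lorentz invariance requires the Fourier transform of $G$ in $\tau$ to depend only on $k^2+k_0^2$. The ordinary theory has this property.

Suppose that $n\ge2$ is the first level with $(\beta_n,\varepsilon_n)\ne(n,n)$. By Result 3, $G$ equals the ordinary propagator below order $g^{2n-2}$. At that order the difference is $\Delta=T_n-T_n^{\rm ord}$, extended evenly in $\tau$. Put $a=a_n-a_n^{\rm ord}$, and assume, for a contradiction, that

$$\tilde\Delta(k,k_0)=\Phi(k^2+k_0^2).$$

By (19), $\tilde\Delta(k,i\xi)$ converges for $0\le\xi<\omega$, and $(\omega-\xi)^2\tilde\Delta(k,i\xi)\to a(k)$ as $\xi\uparrow\omega$. Hence $\Phi(z)$ continues analytically to $z>-m^2$, and

$$\lim_{z\downarrow-m^2}(z+m^2)^2\,\Phi(z)=4\omega^2a(k). \tag{22}$$

The left side does not involve $k$, so $\omega^2a(k)$ is constant.

In position space $K_2$ is 96 times the cube of the covariant free propagator. It therefore has a Källén–Lehmann representation

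$$K_2(k,y)=\int d\rho(M^2)\,\frac{e^{-E|y|}}{2E},\qquad E=\sqrt{M^2+k^2}, \tag{23}$$

with $\rho$ a nonzero positive measure on $M\ge3m$. The cube is integrable over the plane, so $\int d\rho/M^2<\infty$.

Bounding the exponential in (20) by 1 gives

$$0<a_n(k)\le C\,\omega^{-n}\left(\int\frac{d\rho}{2E^2}\right)\left(\int\frac{d\rho}{2E^3}\right)^{n-2}. \tag{24}$$

The same bound holds for $a_n^{\rm ord}$. Thus $\omega^2a(k)\to0$ as $k\to\infty$. The constant is therefore zero, and $a_n=a_n^{\rm ord}$ for all $k\neq0$. There are two cases.

If $n\ge3$, then $\beta_2=2$ and $\beta_{n-1}=\varepsilon_{n-1}=n-1$, so (5) gives $\beta_n=n$. Strict monotonicity of (20) then forces $\varepsilon_n=n$, a contradiction.

If $n=2$, the equality reads

$$\beta_2\int\frac{d\rho}{E\,[E+(\varepsilon_2-1)\omega]}=2\int\frac{d\rho}{E\,(E+\omega)},\qquad E=\sqrt{M^2-m^2+\omega^2}, \tag{25}$$

for all $\omega>m$. Both sides are real-analytic for $\omega>0$, so (25) holds on that whole range. Letting $\omega\to0$ gives $\beta_2=2$, and monotonicity then gives $\varepsilon_2=2$. This is again a contradiction.

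**Result 4.** *In $1+1$ dimensions without cutoff, the propagator is Lorentz invariant to all orders if and only if the $\alpha_n$ are equally spaced. If $n$ is the first level with $(\beta_n,\varepsilon_n)\neq(n,n)$, invariance holds below order $g^{2n-2}$ and fails at that order.*

## IV. Conclusion

We have obtained the infinite-volume perturbation series of the GQFT to all orders and for any increasing spectrum. The skeleton diagrams are those of the ordinary theory, and the characteristic function acts through the two-oscillator equation (10). The known second-order amplitudes are the first terms of this solution.

The expectation of Ref. [4], that a nonlinear characteristic function gives more freedom, is confirmed in a precise form: with $u$ fixed, different sets of level spacings give different propagators. This freedom does not show in the amputated four-point function before fourth order. Its first effect is the second-order change (21) in the dispersion relation. In $1+1$ dimensions, any unequal spacing of the levels also breaks Lorentz invariance.

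Two questions remain open: the removal of the cutoff for $d>1$, and the construction of the theory beyond perturbation theory.

## References

[1] E. M. F. Curado and M. A. Rego-Monteiro, J. Phys. A **34**, 3253 (2001).

[2] V. B. Bezerra, E. M. F. Curado and M. A. Rego-Monteiro, Phys. Rev. D **65**, 065020 (2002), hep-th/0203054.

[3] V. B. Bezerra, E. M. F. Curado and M. A. Rego-Monteiro, Phys. Rev. D **66**, 085013 (2002).

[4] C. I. Ribeiro-Silva and N. M. Oliveira-Neto, *Generalized Quantum Field Theory as an Alternative Approach to the Problem of Composite Particles Reaction*, hep-ph/0409267.

[5] K. N. Ilinski, G. V. Kalinin and A. S. Stepanenko, *q-Functional Wick's theorems for particles with exotic statistics*, hep-th/9704181.

[6] H. Esmaili, H. Mohammadzadeh, M. Biderang and M. Nattagh Najafi, *Quantum Many-Body Theory for kq-Deformed Particles*, arXiv:2412.05822.

[7] W. Metzner, Phys. Rev. B **43**, 8549 (1991).

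[8] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960).

[9] Y. Hatsugai and M. Kohmoto, J. Phys. Soc. Jpn. **61**, 2056 (1992).

[10] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[11] V. P. Leonov and A. N. Shiryaev, Theory Probab. Appl. **4**, 319 (1959).

[12] J. Glimm and A. Jaffe, *Quantum Physics: A Functional Integral Point of View*, 2nd ed. (Springer, New York, 1987), Chap. 8.
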